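\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{props}[thm]{Properties}
\newtheorem{notas}[thm]{Notations}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\m}{{\mathfrak m}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
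\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title[Perfect and absolute integral closures]{On the separatedness of perfect and absolute integral closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the perfect closure and the absolute integral closure of a complete normal local domain of characteristic $p>0$ need not be idealwise separated. The absolute integral closure of a complete local domain satisfies Krull's intersection theorem if and only if the dimension is at most $2$ or the residue characteristic is $0$. We also prove a conjecture of Asgharzadeh and Mahdavi on the vanishing of $\Ext$.
\end{abstract}
\maketitle

\section{Introduction}

Let $(A,\m,k)$ be a complete Noetherian local domain of dimension $d$. We denote by $A^+$ its integral closure in an algebraic closure of $\Frac A$. In characteristic $p>0$, it contains the perfect closure $A^\infty=\bigcup_e A^{1/p^e}$. An $A$-module $B$ is {\it idealwise separated} if
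\begin{equation}\label{1.1}
\bigcap_n \m^n(I\otimes_A B)=0 \quad\text{for every ideal } I\subset A.
\end{equation}
This is the hypothesis of the local criterion for flatness \cite[Theorem~22.3]{Ma}. It holds for every finite extension of $A$ by Krull's intersection theorem, and one would like to know whether it passes to the unions $A^\infty$ and $A^+$.

If $k$ has characteristic $0$, then \eqref{1.1} holds for $A^+$, because the trace splits off every finite normal subextension. If $A$ is $F$-pure, then \eqref{1.1} holds for $A^\infty$ for a similar reason. If $A$ is regular of characteristic $p$, then $A^\infty$ and $A^+$ are flat, by Kunz \cite{Ku} and Hochster and Huneke \cite{HH}, and \eqref{1.1} holds for both.

For a general $A$ of characteristic $p$, the conclusion which the local criterion would give is known. Aberbach and Li \cite{AL} showed that the vanishing of $\Tor_1^A(k,A^\infty)$ or of $\Tor_1^A(k,A^+)$ forces $A$ to be regular, and Bhatt, Iyengar and Ma \cite{BIM} extended this to the higher $\Tor$ modules. Whether $A^\infty$ and $A^+$ are themselves idealwise separated is recorded as an open question by Asgharzadeh and Patankar \cite{AP}.

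In this article we answer the question negatively, for both rings and for every $p$ (Theorem \ref{thm:main}). For instance, if $p\equiv 2 \pmod 3$, then neither the perfect closure nor the absolute integral closure of the normal hypersurface
\begin{equation}\label{1.2}
R=\F_p[[t,x_1,x_2,x_3]]/(x_1^3+x_2^3+x_3^3)
\end{equation}
is idealwise separated. An ideal violating \eqref{1.1} is written down in Example \ref{ex:fermat}. The same ring has an ideal $J$ with two generators, and an element $h$, such that
\begin{equation}\label{1.3}
h\in (J+\m^n)R^\infty \ \text{ for all } n, \qquad h\notin JR^+.
\end{equation}
Thus the Frobenius closure and the plus closure of an ideal cannot be recovered from those of the $\m$-primary ideals containing it.

The construction works in mixed characteristic as well, and leads to a classification (Theorem \ref{thm:class}). All finitely presented $A^+$-modules are $\m$-adically separated if and only if $d\le 2$ or $k$ has characteristic $0$. In every other case, the map from $A^+$ to its completion is neither pure nor flat. In mixed characteristic and for $d\ge 4$, the failure of purity can also be read off from Bhatt's theorem \cite{Bh2}: the completion of $A^+$ is a balanced big Cohen--Macaulay algebra, while $A^+$ is not. That argument is not available in characteristic $p$, where $A^+$ is itself such an algebra \cite{HH}.

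Our examples come from a line bundle $\sL$ on an elliptic curve over a complete discrete valuation ring with uniformizer $t$. We choose $\sL$ trivial on the special fiber and of infinite order on the generic fiber. Each pull-back under multiplication by $p$ extends the trivialization by at least one order in $t$ (Proposition \ref{prop:tower}). If the curve is supersingular, these pull-backs take place inside the perfect closure. On the other hand, no finite extension of the completed cone trivializes $\sL$ (Proposition \ref{prop:nosection}). So the linear equations for a trivialization can be solved to every finite order, but have no exact solution.

Trivializing bundles by Frobenius and by finite covers goes back to Lange and Stuhler \cite{LS}. Brenner \cite{Br} used bundles on an elliptic curve to study plus closure in its cone, and Brenner and Monsky \cite{BM} used a one-parameter family of cones to separate tight closure from plus closure. Line bundles of degree $0$ and infinite order are used by Bhatt \cite{Bh1} to obtain cohomology classes which survive on all finite covers. The proof of Proposition \ref{prop:nosection} follows the pattern of the local Lefschetz argument of Bhatt and de Jong \cite{BdJ}.

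The last section treats a companion problem. Asgharzadeh and Mahdavi conjectured that a local ring $A$ of characteristic $p$ is regular as soon as $\Ext^i_A(k,A^\infty)=0$ for one $i>d$. This is proved in \cite{AP} for $F$-pure rings. We prove it in general (Corollary \ref{cor:ext}), by combining the rigidity argument of Christensen, Iyengar and Marley \cite{CIM} with the flat ideals used in \cite{AH} and \cite{BIM}.

\section{Krull's intersection property}

Let $(A,\m,k)$ be a Noetherian local ring. For an $A$-module $M$ we set
$$D(M)=\bigcap_n\m^nM,$$
and we call $M$ {\it separated} if $D(M)=0$. An $A$-linear map $M\to M'$ sends $D(M)$ into $D(M')$. A ring map $B\to C$ is {\it pure} if $M\to M\otimes_BC$ is injective for every $B$-module $M$. It is enough to test this on finitely presented modules.

\begin{defn}
An $A$-algebra $B$ has {\it Krull's intersection property} if every finitely presented $B$-module is separated.
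\end{defn}

\begin{props}\label{props}
\begin{itemize}
\item[1)] Assume that $B$ has Krull's intersection property. Then $B$ is idealwise separated, and its finitely generated ideals are $\m$-adically closed. Moreover, the map from $B$ to its $\m$-adic completion $\widehat B$ is pure. Indeed, for $M$ finitely presented, the injection $M\to\varprojlim M/\m^nM$ factors through $M\otimes_B\widehat B$.

\item[2)] Assume that $B$ is a filtered union of Noetherian local $A$-subalgebras $A'$, such that $A\to A'$ is local and $A'\to B$ is pure. Then $B$ has Krull's intersection property. Indeed, let $M$ be finitely presented and $\xi\in D(M)$. For some $A'$, the pair $(M,\xi)$ comes from a finite $A'$-module $N$ and an element $\nu\in N$. The maps $N/\m^nN\to M/\m^nM$ are injective, so $\nu\in D(N)=0$.

This applies to $A^\infty$ if $A$ is $F$-pure, with $A'=A^{1/p^e}$. It also applies to $A^+$ if $A$ is a complete domain containing $\Q$. There one takes for $A'$ the finite normal extensions of $A$, which are split off by the normalized trace.

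\item[3)] Let $\alpha:M\to M'$ and $\beta:M'\to M$ be $A$-linear maps such that $\beta\alpha$ is multiplication by some $a\in A$. Assume that $M'$ is separated and that $a$ is a non-zero-divisor on $M'$. Then $D(M)\to D(M/aM)$ is injective. Indeed, let $\xi=a\eta\in D(M)$. Then $a\alpha(\eta)=\alpha(\xi)=0$. Hence $\alpha(\eta)=0$, and $\xi=\beta\alpha(\eta)=0$.
\end{itemize}
\end{props}

For the rest of this section, $A$ is a complete domain and $B$ is an integrally closed domain with $A\subset B\subset A^+$. By finiteness of normalization, $B$ is a filtered union of finite normal extensions of $A$. These are again complete local domains.

\begin{lem}\label{lem:principal}
For every $f\in A$, including $f=0$, the module $B/fB$ is separated.
\end{lem}
\begin{proof}
We may assume that $\m\neq0$. Let $g\in B\setminus fB$, and let $A'\subset B$ be a finite normal extension of $A$ containing $g$. In $A'[f/g]$, the element $f/g$ and the maximal ideal of $A'$ generate a proper ideal. This is clear if $f=0$. If it failed for $f\ne0$, then $g/f$ would be integral over $A'$, hence would lie in $A'$.

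Localize $A'[f/g]$ at a maximal ideal containing this ideal, and dominate the result by a discrete valuation ring of $\Frac A'$. Extend its valuation to a real valuation $v$ of $\Frac B$. Then $v\ge0$ on $B$, and $v(f)>v(g)$. Moreover $v\ge\epsilon$ on $\m$ for some $\epsilon>0$. So $g\notin fB+\m^nB$ once $n\epsilon>v(g)$.
\end{proof}

\begin{thm}\label{thm:dim2}
If $\dim A\le2$, then $B$ has Krull's intersection property.
\end{thm}
\begin{proof}
Let $M$ be a finitely presented $B$-module. Replacing $A$ by a finite extension inside $B$ does not change the topology. So we may assume that $A$ is normal and that $M=N\otimes_AB$ for a finite $A$-module $N$. We may also assume that $\m\ne0$.

Since $N$ is generically free, there are maps $N\to A^r\to N$ whose composite is multiplication by some nonzero $a\in\m$. We tensor them with $B$. By Lemma \ref{lem:principal} and Property \ref{props} 3), $D(M)$ embeds in $D(M_1)$, where $M_1=N_1\otimes_AB$ and $N_1=N/aN$. If $\dim A=1$, then a power of $\m$ kills $M_1$, so $D(M_1)=0$.

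Let $\dim A=2$, and complete $a$ to a system of parameters $a,b$. Then $N_1[1/b]$ is a finite direct sum of modules $A_P/P^eA_P$, where the $P$ are minimal primes of $aA$. For each summand, prime avoidance gives an element of $P$ which is a uniformizer of $A_P$ and lies in no minimal prime of $bA$. Let $f$ be its $e$-th power. Then $f,b$ is a system of parameters, and $A_P/P^eA_P$ is a direct factor of the Artinian ring $(A/fA)[1/b]$. Clearing denominators, we obtain maps
$$N_1\to\bigoplus_j A/f_jA\to N_1$$
whose composite is multiplication by a power $b^s$, and where each pair $f_j,b$ is a system of parameters.

Such a pair is a regular sequence on every finite normal extension of $A$. Hence $b$ is a non-zero-divisor on $B/f_jB$. By Lemma \ref{lem:principal} and Property \ref{props} 3) again, $D(M_1)$ embeds in $D(M/(a,b^s)M)$. The latter is $0$, since a power of $\m$ kills $M/(a,b^s)M$.
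\end{proof}

\section{A line bundle on the cone over an elliptic curve}

In this section we construct a system of linear equations over a $3$-dimensional hypersurface, together with a sequence of approximate solutions.

\begin{notas}\label{notas}
Let $V$ be a complete discrete valuation ring with uniformizer $t$, fraction field $K$, and residue field $k$ of characteristic $p>0$. Let $G\in V[x_1,x_2,x_3]$ be a cubic form in which the coefficient of $x_3^3$ is a unit. We assume that the curve $E\subset\PP^2_V$ defined by $G$ is smooth over $V$, and we fix an origin $O\in E(V)$. Such data exist for every $V$: take the Weierstrass cubic of $Y^2+Y=X^3$ if $p\neq3$, and that of $Y^2=X^3-X$ if $p=3$. We set
$$E_n=E\otimes_VV/t^n,\qquad S=V[x_1,x_2,x_3]/(G),\qquad R=V[[x_1,x_2,x_3]]/(G).$$
Then $S=\bigoplus_{j\ge0}H^0(E,\sO(j))$ is a normal domain. It is the graded ring of $R$ for the ideal $(x_1,x_2,x_3)$. So $R$ is a complete local domain of dimension $3$, and it is finite over $V[[x_1,x_2]]$.

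Let $X\to\Spec R$ be the blow-up of $(x_1,x_2,x_3)$. Its exceptional divisor is $E$, with normal bundle $\sO(-1)$, and the $x_i$ define a retraction $\rho:X\to E$. Every closed point of $X$ lies on the regular Cartier divisor $E$, so $X$ is regular. We set $U=X\setminus E$. This is the open set of $\Spec R$ where the $x_i$ do not all vanish. Its complement has codimension $2$, so the hypersurface $R$ is normal.

By {\it the supersingular case} we mean that $V=k[[t]]$, that $G\in k[x_1,x_2,x_3]$, and that $E_1$ is supersingular.
\end{notas}

A line bundle of positive degree on $E$ has no $H^1$ on the fibers. So its sections form a free $V$-module whose formation commutes with base change. In particular its sections lift from $E_n$ to $E$. We use this without further comment. The matrix constructed next is a determinantal representation of the cubic, see \cite{Be}.

\begin{construction}\label{const}
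The kernel of $E(V)\to E(k)$ is in bijection with $tV$, hence is uncountable, whereas $E(K)$ has countably many torsion points. Let $P$ be a point of infinite order in this kernel, and put $\sL=\sO(P-O)$. All we shall use is that
\begin{equation}\label{3.1}
\sL\text{ has infinite order in }\Pic(E),\text{ and }\sL|_{E_1}\text{ has a trivializing section }\sigma_1 .
\end{equation}

Put $\sM=\sL(1)$. We lift $\sigma_1x_i$ to $y_i\in H^0(E,\sM)$, and we write $x$ and $y$ for the column vectors $(x_i)$ and $(y_i)$. The sections $y_1,y_2$ have no common zero on $E_1$, hence none on $E$. Consider the map of free $V$-modules
$$H^0(E,\sO(1))^3\to H^0(E,\sM(1)),\qquad (\ell_i)\mapsto\sum\ell_iy_i .$$
It is surjective modulo $t$, hence split surjective. So every element of the kernel modulo $t$ lifts to an element of the kernel. Lifting the Koszul relations, we obtain a $3\times3$ matrix $\Phi$ of linear forms over $V$ with
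\begin{equation}\label{3.2}
\Phi y=0,\qquad
\Phi\equiv\begin{pmatrix}0&-x_3&x_2\\ x_3&0&-x_1\\ -x_2&x_1&0\end{pmatrix}\pmod t .
\end{equation}
The rank of $\Phi$ is $2$ at each point of $E_1$. So it is at least $2$ at each point of $E$, and it equals $2$ because $\Phi y=0$. Therefore
\begin{equation}\label{3.3}
0\to\sM^{-1}\xrightarrow{\ y\ }\sO_E^3\xrightarrow{\ \Phi\ }\sO_E(1)^3
\end{equation}
is exact, and stays exact after any pull-back.

Let $\Psi$ be the adjugate of $\Phi$. Modulo $t$ it is the matrix $(x_ix_j)$. We set
$$N=R^3/\Phi R^3,$$
and we let $I\subset R$ be the ideal generated by the entries of the first row of $\Psi$.
\end{construction}

\begin{lem}\label{lem:ideal}
There is a surjection $N\to I$ whose kernel is killed by a power of $t$.
\end{lem}
\begin{proof}
The cubic form $\det\Phi$ vanishes on $E$, so $\det\Phi=cG$ with $c\in V$. We claim that $c\ne0$. Otherwise the kernel of $\Phi:\sO^3\to\sO(1)^3$ on $\PP^2_K$ is reflexive of rank $1$, hence is some $\sO(j)$. Moreover $\Phi$ has constant rank $2$ near $E_K$, so this kernel restricts to $\sM^{-1}$ on $E_K$. Comparing degrees, we find that $\sL$ is trivial on $E_K$. Since $\Pic(E)=\Pic(E_K)$, this contradicts \eqref{3.1}.

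We have $\Psi\Phi=\Phi\Psi=cG\cdot{\rm Id}$. Thus the first row of $\Psi$ defines a surjection $N\to I$. As $N$ has rank $1$ and $I\neq0$, its kernel is the torsion submodule of $N$. Let $v\in V[[x_1,x_2,x_3]]^3$ represent a torsion element. This element is killed by $\Psi:N\to R^3$, so $\Psi v=Gu$ for some vector $u$. Applying $\Phi$ and cancelling $G$ gives $cv=\Phi u$. So $c$ kills the torsion submodule.
\end{proof}

\begin{ex}\label{ex:fermat}
Let $p\ne3$, $V=\F_p[[t]]$ and $G=x_1^3+x_2^3+x_3^3$. Let $s\in 1+tV$ satisfy $s^3=1+t^3$. The matrix
$$\Phi=\begin{pmatrix}tx_1&-sx_3&x_2\\ x_3&tx_2&-sx_1\\ -sx_2&x_1&tx_3\end{pmatrix}$$
satisfies the congruence in \eqref{3.2} and has determinant $tsG$. So its kernel on $E$ is a line subbundle $y:\sM^{-1}\to\sO_E^3$, which reduces modulo $t$ to $x:\sO(-1)\to\sO^3$.

The bundle $\sL=\sM(-1)$ is not trivial. Otherwise $y$ would consist of linear forms, and the quadratic relations $\Phi y=0$ would hold in the polynomial ring, contradicting $\det\Phi\ne0$. Moreover, the kernel of $E(V)\to E(\F_p)$ is torsion free, because the torsion points of a constant elliptic curve are constant. So \eqref{3.1} holds. We obtain
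$$I=(sx_1^2+t^2x_2x_3,\ \ x_1x_2+tsx_3^2,\ \ s^2x_1x_3-tx_2^2).$$
This is the supersingular case exactly when $p\equiv2\pmod 3$.
\end{ex}

For $n\ge1$, let $\pi_n:E\to E$ be multiplication by $p^{n-1}$, and put
$$S^{(n)}=\bigoplus_{j\ge0}H^0(E,\pi_n^*\sO(j)).$$
This is a domain which is finite over $S=S^{(1)}$. Pull-back under $[p]$ embeds $S^{(n)}$ in $S^{(n+1)}$. We denote the union by $S^{(\infty)}$, and we fix an embedding $S^{(\infty)}\subset R^+$ over $S$.

In the supersingular case $[p]$ is purely inseparable. A homogeneous element of $S^{(n)}$ is a power of $x_1$ times a rational function on the source of $\pi_n$. So $\Frac S^{(n)}$ is purely inseparable over $\Frac S$. Since $S$ is normal, we conclude that
\begin{equation}\label{3.4}
S^{(\infty)}\subset R^\infty\quad\text{in the supersingular case.}
\end{equation}

\begin{prop}\label{prop:tower}
There are column vectors $x^{(n)}$ and $a^{(n)}$, for $n\ge1$, with entries in $S^{(\infty)}$, such that
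\begin{itemize}
\item[1)] $x^{(1)}=x$ and $x^{(n)}-x^{(n+1)}=t^na^{(n)}$;
\item[2)] if $g_1,g_2,g_3\in S$ are forms of the same degree with $\sum g_iy_i=0$, then $\sum g_ix_i^{(n)}\in t^nS^{(\infty)}$.
\end{itemize}
\end{prop}
\begin{proof}
Starting from $\sigma_1$, we construct trivializing sections $\sigma_n$ of $\pi_n^*\sL|_{E_n}$ with
\begin{equation}\label{3.5}
\sigma_{n+1}|_{E_n}=[p]^*\sigma_n .
\end{equation}
Assume that $\sigma_n$ is given. The kernel of $\Pic(E_{n+1})\to\Pic(E_n)$ is a quotient of the $k$-vector space $H^1(E_1,\sO)$, so it is killed by $p$. Since $\pi_n^*\sL$ has degree $0$, we have
$$\pi_{n+1}^*\sL=[p]^*\pi_n^*\sL\cong(\pi_n^*\sL)^{\otimes p}.$$
Hence this bundle has a trivializing section on $E_{n+1}$. On $E_n$ this section differs from $[p]^*\sigma_n$ by a unit of $H^0(E_n,\sO)=V/t^n$. After rescaling by a unit of $V$, we obtain \eqref{3.5}.

Let $x_i^{(n)}\in H^0(E,\pi_n^*\sO(1))$ be a lift of the section $\sigma_n^{-1}\pi_n^*y_i$ on $E_n$, with $x_i^{(1)}=x_i$. By \eqref{3.5}, the difference $x_i^{(n)}-x_i^{(n+1)}$, computed in $S^{(n+1)}$, vanishes on $E_n$. So it is divisible by $t^n$, which gives 1). In 2), the restriction of $\sum g_ix_i^{(n)}$ to $E_n$ is $\sigma_n^{-1}\pi_n^*(\sum g_iy_i)=0$.
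\end{proof}

\begin{prop}\label{prop:nosection}
Let $R'\subset R^+$ be a finite normal extension of $R$. Let $U'\subset\Spec R'$ be the inverse image of $U$, and let $\rho':U'\to E$ be induced by $\rho$. Then every section of $\rho'^*\sM^{-1}$ has a zero on $U'\cap\{t=0\}$.
\end{prop}
\begin{proof}
Assume that $\tau$ is a section with no zero on the nonempty set $U'\cap\{t=0\}$. We first show that $\tau$ has no zero at all. Otherwise the generic point of a component of its zero locus is a prime $\q\subset R'$ of height $1$. As $R'$ is a complete local domain of dimension $3$, we have $\dim R'/(\q,t)\ge1$. But $\Spec R'/(\q,t)$ does not meet $U'$. So it lies in the locus $t=x_1=x_2=x_3=0$, which is the closed point. This is a contradiction.

Thus $\rho'^*\sM$ is trivial. Taking the norm of a trivialization, we see that $\rho^*\sM^{\otimes r}$ is trivial on $U$, where $r=[\Frac R':\Frac R]$. As $X$ is regular and $X\setminus U$ is the prime divisor $E$, we have $\rho^*\sM^{\otimes r}\cong\sO_X(jE)$ for some $j$. Restricting to $E$ gives $\sL^{\otimes r}\cong\sO(-j-r)$. The left hand side has degree $0$, so it is trivial. This contradicts \eqref{3.1}.
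\end{proof}

\section{Comparison of $R^\infty$ and $R^+$ with their completions}

We keep the notations of Section 3. We first pass to higher dimension. For $d\ge3$ we put
$$R_d=R[[u_1,\ldots,u_{d-3}]].$$
This is a complete normal hypersurface of dimension $d$. We embed $R^+$ in $R_d^+$ over $R$.

\begin{lem}\label{lem:retract}
The inclusion $R^+\subset R_d^+$ has a ring retraction.
\end{lem}
\begin{proof}
Let $\q\subset R_d^+$ be a prime lying over $(u_1,\ldots,u_{d-3})$. The kernel of $R^+\to R_d^+/\q$ meets $R$ in $0$, so it is $0$. The target is a domain which is integral over $R$, so the map is bijective.
\end{proof}

\begin{thm}\label{thm:main}
Let $d\ge 3$. Let $B=R_d^+$ or, in the supersingular case, $B=R_d^\infty$. Then $IR_d\otimes_{R_d}B$ contains a nonzero element which is divisible by every power of $t$. In particular, $B$ is not idealwise separated over $R_d$.
\end{thm}
\begin{proof}
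By \eqref{3.4}, $B$ contains $S^{(\infty)}$ in both cases. By Proposition \ref{prop:tower} 2), applied to the rows of $\Phi$, the vector
$$v_n=t^{-n}\Phi x^{(n)}$$
has entries in $S^{(\infty)}$. By Proposition \ref{prop:tower} 1), we have $v_n-tv_{n+1}=\Phi a^{(n)}$. So the classes $\bar v_n\in N\otimes_RB$ satisfy
\begin{equation}\label{4.1}
\bar v_n=t\,\bar v_{n+1}\quad\text{for all } n\ge1.
\end{equation}

We claim that $\bar v_1\ne0$. Otherwise $v_1=\Phi b$ for some $b\in B^3$. By Lemma \ref{lem:retract}, we may take the entries of $b$ in $R^+$, hence in a finite normal extension $R'$ of $R$. Then
$$\Phi(x-tb)=0.$$
By \eqref{3.3}, the vector $x-tb$ is a section of the subbundle $\rho'^*\sM^{-1}\subset\sO_{U'}^3$. On $U'\cap\{t=0\}$ it equals $x$, so it has no zero there. This contradicts Proposition \ref{prop:nosection} and proves the claim.

By Lemma \ref{lem:ideal} and right exactness of the tensor product, the kernel of $N\otimes_RB\to I\otimes_RB$ is killed by some $t^e$. Since $t^e\bar v_{e+1}=\bar v_1\ne0$, the image of $\bar v_{e+1}$ in $I\otimes_RB$ is nonzero. By \eqref{4.1} it is divisible by every power of $t$. Finally, $R_d$ is flat over $R$, so $I\otimes_RB=IR_d\otimes_{R_d}B$.
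\end{proof}

Supersingular elliptic curves exist over $\overline{\F}_p$ for every $p$. So the theorem gives examples for both closures, in every positive characteristic and every dimension $d\ge3$. For the perfect closure, supersingularity is also necessary.

\begin{cor}\label{cor:ordinary}
Let $V=k[[t]]$ and $G\in k[x_1,x_2,x_3]$. Then $R^\infty$ is idealwise separated if and only if $E_1$ is ordinary, and $R^+$ is never idealwise separated.
\end{cor}
\begin{proof}
If $E_1$ is ordinary, then $(x_1x_2x_3)^{p-1}$ occurs in $G^{p-1}$. So $R$ is $F$-pure by Fedder's criterion \cite{Fe}, and Properties \ref{props} 1) and 2) apply. The other assertions are Theorem \ref{thm:main}.
\end{proof}

We now turn from tensor products to ideals.

\begin{prop}\label{prop:two}
There are elements $f_1,f_2,h\in S$ with the following properties.
\begin{itemize}
\item[1)] One has $h\in(f_1,f_2,t^n)S^{(\infty)}$ for all $n$. More precisely, $h$ lies in the ideal generated by $f_1,f_2$ in the $t$-adic completion of $S^{(\infty)}$.
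\item[2)] One has $h\notin(f_1,f_2)R_d^+$ for all $d\ge3$.
\end{itemize}
In particular, \eqref{1.3} holds for $J=(f_1,f_2)R$ in the supersingular case.
\end{prop}
\begin{proof}
Lift $\sigma_1^{-1}x_3$ to $w\in H^0(E,\sL^{-1}(1))$, and set $f_i=wy_i$ for $i=1,2$. These are nonzero forms of degree $2$ in $S$, and $f_1y_2-f_2y_1=0$. By Proposition \ref{prop:tower}, the elements
$$h_n=t^{-n}\big(x_2^{(n)}f_1-x_1^{(n)}f_2\big)$$
lie in $S^{(\infty)}$ and satisfy $h_n-th_{n+1}=a_2^{(n)}f_1-a_1^{(n)}f_2$. We set $h=h_1$. It lies in $S$, because $f_i\equiv x_3x_i\pmod t$. Summing the relations gives
$$h-t^nh_{n+1}=\Big(\sum_{j=1}^nt^{j-1}a_2^{(j)}\Big)f_1-\Big(\sum_{j=1}^nt^{j-1}a_1^{(j)}\Big)f_2 .$$
This formula and its limit for $n\to\infty$ give 1).

Assume that 2) fails. By Lemma \ref{lem:retract}, we have $h=b_2f_1-b_1f_2$ with $b_1,b_2$ in a finite normal extension $R'$ of $R$. Then $(x_2-tb_2)f_1=(x_1-tb_1)f_2$. Since $U'$ is integral and $\rho'^*w\neq0$, we may cancel $w$. We obtain
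$$(x_2-tb_2)\,\rho'^*y_1=(x_1-tb_1)\,\rho'^*y_2 .$$
As $y_1,y_2$ generate $\sM$, their Koszul complex $0\to\sM^{-1}\to\sO_E^2\to\sM\to0$ is exact. So $(x_1-tb_1,x_2-tb_2)$ is a section of $\rho'^*\sM^{-1}$. It has no zero on $U'\cap\{t=0\}$, because $x_1,x_2$ have no common zero on $U$. This contradicts Proposition \ref{prop:nosection}.

The last assertion follows from \eqref{3.4}.
\end{proof}

\begin{thm}\label{thm:class}
Let $(A,\m,k)$ be a complete Noetherian local domain. The following conditions are equivalent.
\begin{itemize}
\item[1)] One has $\dim A\le2$, or $k$ has characteristic $0$.
\item[2)] Every finitely presented $A^+$-module is $\m$-adically separated.
\item[3)] Every ideal of $A^+$ with two generators is $\m$-adically closed.
\item[4)] The map from $A^+$ to its $\m$-adic completion is pure.
\end{itemize}
If they fail, then the map in 4) is not flat.
\end{thm}
\begin{proof}
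The implication 1) $\Rightarrow$ 2) is Theorem \ref{thm:dim2} together with Property \ref{props} 2). By Property \ref{props} 1), condition 2) implies 3) and 4).

Assume that 1) fails, so that $d=\dim A\ge3$ and $k$ has characteristic $p>0$. By Cohen's structure theorem, $A$ is a finite extension of
$$A_0=V[[x_1,x_2,u_1,\ldots,u_{d-3}]],$$
where $V$ is either $k[[t]]$, or a Cohen ring of $k$ and $t=p$. We choose a cubic over $V$ as in Notations \ref{notas}. Then $R_d$ is also a finite extension of $A_0$. So $A^+\cong A_0^+\cong R_d^+$, and the three maximal ideals define the same topology on this ring.

By Proposition \ref{prop:two}, the ideal $(f_1,f_2)A^+$ is not closed, and it is not contracted from the completion. Thus 3) and 4) fail. Finally, $A^+$ is local, and its residue map factors through the completion. So if the map in 4) were flat, it would be faithfully flat, hence pure.
\end{proof}

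\begin{rmk}
In mixed characteristic we took $t=p$. So for $d\ge3$, the $p$-adic completion of $A^+$ is likewise neither pure nor flat over $A^+$.

By Theorem \ref{thm:dim2}, dimension $3$ is the smallest in which $A^+$ fails to be idealwise separated. It is also the smallest for $A^\infty$ among normal complete domains. We do not decide the case of $A^\infty$ for non-normal rings of smaller dimension.
\end{rmk}

\section{Vanishing of $\Ext$}

In this section $(A,\m,k)$ is any Noetherian local ring of dimension $d$, with $k$ of characteristic $p>0$. The first lemma is a case of the rigidity results of \cite{CIM}. We include its short proof.

\begin{lem}\label{lem:rigid}
Let $M$ be an $A$-module with $\Ext^i_A(k,M)=0$ for some $i\ge d$. Then $\Ext^j_A(k,M)=0$ for all $j\ge i$.
\end{lem}
\begin{proof}
Let $Q^\bullet$ be the $\m$-power torsion subcomplex of a minimal injective resolution of $M$. It computes the local cohomology $H^\bullet_\m(M)$. By minimality, the differentials vanish on the socles, and $\Hom_A(k,Q^j)=\Ext^j_A(k,M)$. So $Q^i$ has zero socle, and $Q^i=0$. Then the socle of $Q^{i+1}$ embeds in $H^{i+1}_\m(M)$, which vanishes since $i+1>d$. We conclude by induction.
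\end{proof}

\begin{lem}\label{lem:roots}
Let $C$ be a reduced $A$-algebra, and let $Z\subset C$ be the ideal generated by elements $z_0,z_1,\ldots$ with $z_{e+1}^p=z_e$. If $\Ext^j_A(k,C)=0$ for all $j\ge i$, then $\Ext^j_A(k,C/Z)=0$ for all $j\ge i$.
\end{lem}
\begin{proof}
Multiplication by $z_e$ on the $e$-th term defines a surjection
$$\varinjlim\big(C\xrightarrow{z_1^{p-1}}C\xrightarrow{z_2^{p-1}}C\to\cdots\big)\to Z .$$
If $cz_e=0$, then $(cz_{e+1})^p=0$, so $cz_{e+1}=0$ and $c$ maps to $0$ in the next term. Hence the surjection is bijective. Since $k$ has a resolution by finite free modules, $\Ext^j_A(k,-)$ commutes with filtered colimits. So $\Ext^j_A(k,Z)=0$ for $j\ge i$, and the long exact sequence gives the assertion.
\end{proof}

\begin{thm}\label{thm:ext}
Let $B$ be a perfect $A$-algebra of characteristic $p$ with $\m B\ne B$, or let $A$ be a domain and $B=A^+$. If $\Ext^i_A(k,B)=0$ for some $i\ge d$, then $A$ is regular.
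\end{thm}
\begin{proof}
By Lemma \ref{lem:rigid}, we have $\Ext^j_A(k,B)=0$ for all $j\ge i$.

We first reduce to the case where $B$ is perfect. In characteristic $p$, the ring $A^+$ is perfect. In mixed characteristic, let $Z\subset A^+$ be generated by a compatible system of $p$-power roots of $p$. As $A^+$ is integrally closed, $Z$ is the radical of $pA^+$. So $A^+/Z$ is perfect, and it has a prime lying over $\m$. By Lemma \ref{lem:roots}, we may replace $A^+$ by $A^+/Z$.

The quotient of a perfect ring by all the $p$-power roots of one element is again perfect. So we may apply Lemma \ref{lem:roots} successively to finitely many generators of $\m$. We arrive at $\bar B=B/\sqrt{\m B}$, with $\Ext^i_A(k,\bar B)=0$. As an $A$-module, $\bar B$ is a nonzero $k$-vector space. Hence $\Ext^i_A(k,k)=0$. So $k$ has finite projective dimension, and $A$ is regular.
\end{proof}

Taking $B=A^\infty$, we obtain the conjecture of Asgharzadeh and Mahdavi.

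\begin{cor}\label{cor:ext}
Let $(A,\m,k)$ be a Noetherian local ring of characteristic $p>0$. If $\Ext^i_A(k,A^\infty)=0$ for some $i>\dim A$, then $A$ is regular.
\end{cor}

\end{document}
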